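\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wfs}{wfs}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\title{Counting geometric bottlenecks\\ of real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine how many stable geometric bottlenecks a compact real algebraic or semialgebraic set of degree $d$ in $\mr^n$ can have at a given scale. The maximum has order $d^{\lfloor (n+1)^2/4\rfloor}$. The upper bound allows arbitrary singularities and is independent of the scale, and algebraic manifolds attain it. The same exponent is sharp for the top persistent Betti number of the offsets. Without stability, generic hypersurfaces can have $d^{n^2-2n^{3/2}}$ geometric bottlenecks, up to a constant factor, so the known algebraic bound has the correct leading exponent. We also construct singular varieties whose weak feature size requires $d^{\lfloor n^2/4\rfloor}$ bits, whereas $d^{O(n)}$ bits suffice for smooth complete intersections.
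\end{abstract}

\section{Introduction}

To infer the shape of a compact set $X\subseteq\mr^n$ from a sample, one thickens the sample and compares it with the offsets $X^r=\{z\mid d_X(z)\le r\}$, where $d_X$ is the distance to $X$. The topology of $X^r$ can change only at critical points of $d_X$. These are called \emph{geometric bottlenecks}, and the smallest critical value is the \emph{weak feature size} \cite{CL}. Di~Rocco, Edwards, Eklund, G\"afvert and Hauenstein \cite{DEEGH} showed how to compute both for algebraic manifolds. They asked for sharp bounds on the number of bottlenecks, with a view to the number and size of the cells of $\mr^n\setminus X$, and they asked what changes when $X$ is singular. This paper addresses the real geometric form of these questions.

For a hypersurface of degree $d$ there are two natural benchmarks. Its Betti numbers are $O(d^n)$ \cite{Milnor}, and in the generic case it has $O(d^{n(n+1)})$ geometric bottlenecks \cite{GLRS}. The second bound counts bottlenecks separately even when $d_X$ is almost stationary along a path between them. We count such bottlenecks once, and call the resulting classes \emph{stable bottlenecks} (Definition~\ref{def:stable}). Neither benchmark gives their order of growth.

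\begin{example*}
Let $T_d$ be the Chebyshev polynomial of degree $d$ and let $\lambda>0$ be small. The curve in $\mr^3$ defined by
\[ x_3=\lambda T_d\big((x_1+1)^2+x_2^2-1\big),\qquad T_d(x_3/\lambda)=0 \]
consists of $d^2$ circles close to the plane $x_3=0$. Add a second copy with $x_1$ and $x_2$ exchanged, slightly displaced so that all circles are disjoint. Near the origin, and at scale $d^{-2}$, the union looks like a planar grid with about $d^4$ meshes. Each mesh is a prominent hole in an offset.
\end{example*}

The main result says that, in every dimension, such grids are extremal. Put
\[ e(n,m)=\max_{0\le k\le m}(k+1)(n-k),\qquad e(n)=e(n,n)=\left\lfloor\frac{(n+1)^2}{4}\right\rfloor. \]

\begin{theorem*}[\ref{thm:stable}]
The largest number of stable bottlenecks at one scale, over all compact semialgebraic sets in $\mr^n$ of degree at most $d$ and dimension at most $m$, is $\Theta(d^{e(n,m)})$. This order is attained by algebraic manifolds. The number over all scales together is $O(d^{e(n+1)})$.
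\end{theorem*}

No smoothness or genericity is assumed, and the constants do not involve the scale, the coefficients, or the diameter of $X$. The same method counts the cells of $\mr^n\setminus X^r$ that contain a ball of radius comparable to $r$.

\begin{theorem*}[\ref{thm:voids}]
For each $K>1$, the largest rank of $H_{n-1}(X^r)\to H_{n-1}(X^{Kr})$, over all $r>0$ and all compact semialgebraic sets $X\subseteq\mr^n$ of degree at most $d$, is $\Theta(d^{e(n)})$.
\end{theorem*}

Both upper bounds follow from Theorem~\ref{thm:views}: up to deformations with small error, $X$ has only $O(d^{e(n,m)})$ local pictures at any one scale. Its proof never writes down the equations of a bottleneck, which involve up to $n+1$ points of $X$. Instead, we attach a small grid of cubes to a point of a nearby polar variety of least dimension $k$, and slide the grid along that variety. The picture changes only on a hypersurface of degree $O(d^{n-k})$. The polar variety also has degree $O(d^{n-k})$, so it is cut into $O(d^{(k+1)(n-k)})$ pieces.

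Section~\ref{sec:extreme} treats the count without stability, and the effect of singularities on the weak feature size.

\begin{theorem*}[\ref{thm:raw}, \ref{thm:wfs}]
For $n\ge6$, there are generic compact hypersurfaces of degree $O(d)$ with $\Omega(d^{n^2-2n^{3/2}})$ geometric bottlenecks. For $n\ge3$, there are compact real algebraic sets, defined by integer polynomials of degree and bit size $O(d)$, whose weak feature size is $O\big(2^{-d^{\lfloor n^2/4\rfloor}}\big)$.
\end{theorem*}

Thus, as $n$ grows, the exponent is $(1+o(1))n^2$ for all geometric bottlenecks and $(\frac14+o(1))n^2$ for the stable ones.

\subsection{Related work}

Di Rocco, Eklund and Weinstein \cite{DEW} counted complex bottlenecks of order two. Generic finiteness in all orders is proved in \cite{DEEGH} for non-quadratic complete intersections. The closest upper bound to ours is the bound $O(d^{n(n+1)})$ of Guidolin, Lerario, Ren and Scolamiero \cite{GLRS} for generic hypersurfaces. Fu \cite{Fu} proved that compact semialgebraic sets have positive weak feature size, and La Valle and Tonelli-Cueto \cite{LT} gave effective lower bounds for the reach of smooth varieties.

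Our notion of stability combines the $\mu$-critical points of Chazal, Cohen-Steiner and Lieutier \cite{CCL} with the coarse count of zeros of Buhovsky et al.\ \cite{BPPPSS}. For $N$ points, Edelsbrunner and Pach \cite{EP} showed that offsets can have Betti numbers of order $N^{\lceil n/2\rceil}$, while Edelsbrunner, Kahle and Kanazawa \cite{EKK} showed that only $O(N)$ classes persist over a fixed ratio of scales. For $N$ flats of dimension $k$, the order $N^{k+1}$ appears in the approximate nearest neighbor structure of Agarwal, Rubin and Sharir \cite{ARS}. These results concern unions of many simple objects, and a variety of high degree has no such decomposition in general.

We use several established techniques. Singular sets are approximated by hypersurfaces and their polar varieties as in \cite{BB,BL}, and tested against faces of cubes as in the theory of Vitushkin variations \cite{YC}. Placing grids in orthogonal subspaces, as in Theorem~\ref{thm:raw}, is in the spirit of the constructions in \cite{Aronov,EP}. Producing tiny numbers by iterated powers is classical \cite{Canny}.

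\section{Background and Preliminaries}

Throughout, $n\ge2$ is fixed and $X\subseteq\mr^n$ is nonempty and compact. Implied constants, and the positive constants $c,C$, may depend on $n$ and on the parameters $\mu,K,\eps$, and on nothing else. Lower bounds are asserted for large $d$. Homology has coefficients in an arbitrary field.

\subsection{Distance functions and stable bottlenecks}

Let $\pi_X(z)$ be the set of points of $X$ closest to $z$. For $z\notin X$, the norm of the generalized gradient of $d_X$ is
\[ g_X(z)=\frac{\dist\big(z,\conv\pi_X(z)\big)}{d_X(z)}\in[0,1]. \]
The point $z$ is a \emph{geometric bottleneck} if $g_X(z)=0$, and it is \emph{$\mu$-critical} if $g_X(z)\le\mu$. The weak feature size $\wfs(X)$ is the infimum of $d_X$ over the geometric bottlenecks.

\begin{definition}\label{def:stable}
Let $0<\mu<1$ and $r>0$. A \emph{stable bottleneck at scale $r$} is a path component of
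\[ \{z\mid r/2\le d_X(z)\le4r,\ g_X(z)\le\mu\} \]
that contains a geometric bottleneck $z$ with $r\le d_X(z)\le2r$. Their number is $B_\mu(X,r)$. Likewise, $B_\mu(X)$ is the number of path components of $\{z\notin X\mid g_X(z)\le\mu\}$ that contain a geometric bottleneck.
\end{definition}

The next lemma supplies the bottlenecks in all our examples. The case $b=0$ is allowed.

\begin{lemma}\label{lem:sym}
Suppose that $X\subseteq\mr^a\times\mr^b$ is invariant under $(u,w)\mapsto(u,-w)$. If $u\mapsto d_X(u,0)$ has a positive local maximum at $u_0$, then $z=(u_0,0)$ is a geometric bottleneck.
\end{lemma}

\begin{proof}
The set $\conv\pi_X(z)$ is symmetric, so its point $x$ closest to $z$ lies in $\mr^a\times0$. If $x\ne z$, then $v=z-x$ satisfies $\langle z-y,v\rangle\ge\|v\|^2$ for all $y\in\pi_X(z)$. The one-sided derivative of $d_X^2$ in the direction $v$ is $2\min_{y\in\pi_X(z)}\langle z-y,v\rangle>0$, a contradiction.
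\end{proof}

\subsection{Degrees and connected components}

A semialgebraic set has \emph{degree at most $d$} if it is described by a Boolean combination of sign conditions on polynomials whose degrees sum to at most $d$. By taking a sum of squares, a real algebraic set defined by any number of equations of degree at most $d$ has degree at most $2d$ in this sense. We use the following case of a theorem of Barone and Basu.

\begin{theorem}[{\cite[Thm.~1.1]{BB}}]\label{thm:BB}
Let $V\subseteq\mr^l$ be a real algebraic set of dimension at most $k\le l$, defined by polynomials of degree at most $D$. Let $H$ be a polynomial of degree at most $E$, where $E\ge2D$. Then $V\setminus\{H=0\}$ has at most $C_lD^{l-k}E^k$ connected components, where $C_l$ depends only on $l$.
\end{theorem}

\section{Local pictures and polar varieties}\label{sec:views}

\begin{definition}
Fix $K\ge1$. A \emph{view} is a pair $v=(z,\rho)\in\mr^n\times(0,\infty)$. Its \emph{picture} of $X$ is the function
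\[ \varphi_v(u)=d_X(z+\rho u)/\rho,\qquad\|u\|\le K. \]
An \emph{$\eps$-path} is a continuous path of views along which the picture stays within $\eps$ of the initial picture in the supremum norm. It is \emph{level} if $\rho$ is constant along it.
\end{definition}

Errors add when paths are concatenated, and the reverse of an $\eps$-path is a $2\eps$-path.

\begin{theorem}\label{thm:views}
Let $K\ge1$ and $0<\eps\le1$. There is $C=C(n,K,\eps)$ with the following property. Let $X\subseteq\mr^n$ be compact and semialgebraic, of degree at most $d$ and dimension at most $m$. Let $v_i=(z_i,\rho_i)$, $1\le i\le M$, be views with $0<d_X(z_i)\le K\rho_i$.
\begin{itemize}
\item[(a)] If all $\rho_i$ are equal and $M>Cd^{e(n,m)}$, there is a level $\eps$-path from $v_i$ to $v_j$ for some $i\ne j$.
\item[(b)] If $M>Cd^{e(n+1)}$, there is an $\eps$-path from $v_i$ to $v_j$ for some $i\ne j$.
\end{itemize}
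\end{theorem}

The proof follows three lemmas. Given a real polynomial $F$ and $J\subseteq\{1,\dots,n\}$, define the polar variety
\[ P_J=\{x\in\mr^n\mid F(x)=0,\ \partial_jF(x)=0\text{ for all }j\notin J\}. \]

\begin{lemma}\label{lem:approx}
Let $X$ be as in Theorem~\ref{thm:views} and let $\delta>0$. There are a polynomial $F$ of degree $D=8d+4$ and a compact union $Y$ of connected components of $\{F\le0\}$ such that:
\begin{itemize}
\item[(i)] the Hausdorff distance between $X$ and $Y$ is at most $\delta$;
\item[(ii)] $P_\emptyset=\emptyset$, and $\dim P_J\le|J|-1$ for $J\neq\emptyset$;
\item[(iii)] for $J\ne\emptyset$, some nonzero real polynomial $h_J$ in the variables $(x_j)_{j\in J}$, of degree at most $2D^{n+1-|J|}$, vanishes on $P_J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_s$ describe $X$, let $\|x\|<R_0$ on $X$, and let $Z$ be a finite $\delta$-dense subset of $X$. Choose $\beta>0$ smaller than every nonzero $|f_i(x)|$ with $x\in Z$. For $x\in Z$ and $0\le\alpha<\beta$, let $U_x(\alpha)$ be the set of $y$ with $\|y\|\le R_0$ such that
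\[ |f_i(y)|\le\alpha\ \text{ if }f_i(x)=0,\qquad \sign(f_i(x))f_i(y)\ge\beta\ \text{ otherwise.} \]
These compact sets decrease to $U_x(0)\subseteq X$ as $\alpha\to0$. Fix $\alpha>0$ so that they all lie in $X^\delta$. Put
\[ G=\prod_i(f_i^2-\alpha^2)(f_i^2-\beta^2),\qquad O=\{y\mid\|y\|<R_0,\ G(y)\ne0\}. \]
Each $x\in Z$ belongs to $O$, and its component in $O$ lies in $U_x(\alpha)$. Now let
\[ F=\gamma(1+\|y\|^2)^{4d+2}-(R_0^2-\|y\|^2)G^2+\ell, \]
where $\gamma>0$ is small and $\ell$ is an affine function with coefficients much smaller than $\gamma$. Then $F$ is negative on $Z$ and positive outside $O$. The union $Y$ of the components of $\{F\le0\}$ that meet $Z$ satisfies $Z\subseteq Y\subseteq X^\delta$, which gives (i).

The equations of $P_J$ can be solved for the constant term of $\ell$ and its coefficients with index outside $J$. Hence their solutions $(x,\ell)\in\mc^n\times\mc^{n+1}$ form a variety of dimension $n+|J|$. For general $\ell$, which we may take real and small, the complex solution set $W_J\subseteq\mc^n$ therefore has dimension at most $|J|-1$, and $W_\emptyset$ is empty. This gives (ii).

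By the B\'ezout inequality \cite{Heintz}, the degrees of the irreducible components of $W_J$ sum to at most $D^{n+1-|J|}$. The closure of the projection of a component to $\mc^J$ is a proper subvariety of no larger degree, so it lies in a hypersurface of no larger degree. The product of the equations of these hypersurfaces and of their complex conjugates is $h_J$.
\end{proof}

The set $Y$ is open in $\{F\le0\}$, since the latter has finitely many components.

\begin{lemma}\label{lem:dim}
Suppose that $m\le n-2$ and that the projection of $X$ to the first $m$ coordinates has finite fibers. Let $\theta>0$. If $\delta$ is small enough, every point of $Y$ is within $\theta$ of $P_{\{1,\dots,m+1\}}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a connected component of a fiber of the projection of $Y$ to the first $m$ coordinates. For small $\delta$, every such $\Gamma$ has diameter at most $\theta$. Otherwise, a Hausdorff limit as $\delta\to0$ would be a connected set of positive diameter inside a fiber of $X$.

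Let $p$ maximize $x_{m+1}$ on $\Gamma$. Then $p$ is a local maximum of $x_{m+1}$ on the corresponding fiber of $\{F\le0\}$, so $F(p)=0$. If $\partial_jF(p)\ne0$ for some $j>m+1$, the implicit function theorem gives nearby zeros of $F$ in that fiber with larger $x_{m+1}$. Hence $p\in P_{\{1,\dots,m+1\}}$.
\end{proof}

A face of an axis-parallel cube has \emph{type} $J$ if $J$ is the set of coordinates that are constant on it.

\begin{lemma}\label{lem:cubes}
Let $Q_t$ be a continuous family of closed axis-parallel cubes, with $t$ in an interval. Suppose that for all $t$ and all $J\ne\emptyset$, no face of $Q_t$ of type $J$ meets $P_J$. Then $Q_t$ meets $Y$ either for all $t$ or for none.
\end{lemma}

\begin{proof}
The set of $t$ with $Q_t\cap Y\ne\emptyset$ is closed. To see that it is open, it suffices to find a point of $Q_t\cap Y$ where $F<0$, since such a point is interior to $Y$. Suppose that $x\in Q_t\cap Y$ and $F(x)=0$. Let $J$ be the type of the face that has $x$ in its relative interior. Then $x\notin P_J$, also when $J=\emptyset$, so $\partial_jF(x)\ne0$ for some $j\notin J$. A small change in the coordinate $x_j$ gives the required point.
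\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:views}]
Put $\eta=\eps/(3n+4)$, $R=3K+3$ and $\rho_0=\frac12\min_i\rho_i$. We use only views with $\rho>\rho_0$, and in case (a) only views with $\rho=\rho_1$.

If $m\le n-2$, rotate the coordinates so that the hypothesis of Lemma~\ref{lem:dim} holds. This is possible by Noether normalization, applied to the Zariski closure of $X$. Apply Lemma~\ref{lem:approx} with $\delta<\eta\rho_0$ and $\delta<\min_id_X(z_i)$. If $m\le n-2$, also take $\delta$ small enough for Lemma~\ref{lem:dim} with $\theta=\rho_0$. The pictures of $X$ and $Y$ differ by at most $\eta$ at every view. Until the last line of the proof, pictures refer to $Y$.

\medskip\noindent\emph{Step 1: choosing a polar variety for each view.}
Say that $(z,\rho)$ \emph{sees} $P_J$ if $\dist(z,P_J)\le R\rho$. Each $v_i$ sees some $P_J$ with $|J|=\min\{m+1,n\}$. For $m\le n-2$ this is Lemma~\ref{lem:dim}. Otherwise it holds because $z_i\notin Y$ and $F$ vanishes on the boundary of $Y$.

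Let $a_i$ be the least integer $a$ for which there is an $(n-a)\eta$-path from $v_i$ to a view that sees some $P_J$ with $|J|=a$. Then $1\le a_i\le\min\{m+1,n\}$. Choose such a view $v_i'=(z_i',\rho_i')$ and such a set $J_i$, and write
\[ z_i'=p_i+\rho_i's_i,\qquad p_i\in P_{J_i},\quad\|s_i\|\le R. \]
Note that $d_Y(z_i')\le(K+1)\rho_i'$.

\medskip\noindent\emph{Step 2: counting.}
Tile $\mr^n$ by an axis-parallel grid of closed cubes of diameter $\eta$. After a generic translation of the grid, $h_J(p_i+\rho_i'w)\ne0$ for all $i$, all $J\ne\emptyset$, and all grid vertices $w$. Let $\mathcal W$ be the set of grid vertices of norm at most $2R$, so that $\#\mathcal W=O(1)$. The polynomial
\[ H_a(p,\rho)=(\rho-\rho_0)\prod_{|J'|\ge a}\ \prod_{w\in\mathcal W}h_{J'}(p+\rho w) \]
has degree $O(D^{n+1-a})$ and does not vanish at any $(p_i,\rho_i')$. Let $|J|=a$. By Theorem~\ref{thm:BB}, the set $(P_J\times\{\rho_1\})\setminus\{H_a=0\}$ has
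\[ O\big(D^{n+1-a}(D^{n+1-a})^{a-1}\big)=O\big(d^{a(n+1-a)}\big) \]
components, and $(P_J\times\mr)\setminus\{H_a=0\}$ has $O(d^{(a+1)(n+1-a)})$ components. For $a\le m+1$, these exponents are at most $e(n,m)$ and $e(n+1)$, respectively. Use the first set in case (a) and the second in case (b).

If $C$ is large, there are $i\ne j$ such that $J_i=J_j=J$ and $\|s_i-s_j\|\le\eta$, and such that $(p_i,\rho_i')$ and $(p_j,\rho_j')$ lie in the same component. Put $a=|J|$, and join these two points by a path $(p(t),\rho(t))$, $0\le t\le1$, in that component. Then $\rho(t)>\rho_0$, and
\[ v(t)=\big(p(t)+\rho(t)s_i,\ \rho(t)\big) \]
is a path of views starting at $v_i'$.

\medskip\noindent\emph{Step 3: $v(t)$ is an $\eta$-path.}
Let $T$ be the first time at which $v(t)$ sees some $P_{J'}$ with $|J'|<a$, and put $T=1$ if this never happens. By minimality of $a_i=a$, we have $T>0$.

Let $Q$ be a grid cube contained in the closed ball of radius $R$ about $s_i$, and put $Q_t=p(t)+\rho(t)Q$. Suppose that $t<T$ and that a face of $Q_t$ of type $J'$ meets $P_{J'}$. Then $v(t)$ sees $P_{J'}$, so $|J'|\ge a$. The polynomial $h_{J'}$ is constant on that face, so it vanishes at a vertex $p(t)+\rho(t)w$ with $w\in\mathcal W$. This contradicts $H_a(p(t),\rho(t))\ne0$. By Lemma~\ref{lem:cubes}, the rescaled sets
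\[ Y_t=\frac{Y-p(t)}{\rho(t)},\qquad0\le t<T, \]
all meet the same grid cubes in that ball.

The picture of $v(t)$ is $u\mapsto d_{Y_t}(s_i+u)$. For $\|u\|\le K$ we have $d_{Y_0}(s_i+u)\le2K+1$. A point of $Y_0$ closest to $s_i+u$ is thus within $3K+1$ of $s_i$, and lies in one of the cubes above. Therefore $d_{Y_t}(s_i+u)\le d_{Y_0}(s_i+u)+\eta$. A point of $Y_t$ closest to $s_i+u$ is then within $3K+2$ of $s_i$, and the same argument gives $d_{Y_0}(s_i+u)\le d_{Y_t}(s_i+u)+\eta$. By continuity, $v|_{[0,T]}$ is an $\eta$-path.

Consequently there is an $(n-a+1)\eta$-path from $v_i$ to $v(T)$. By minimality of $a_i$, the view $v(T)$ sees no $P_{J'}$ with $|J'|<a$. Hence $T=1$.

\medskip\noindent\emph{Step 4: concatenating.}
Since $d_Y$ is $1$-Lipschitz, the segment from $v(1)=(p_j+\rho_j's_i,\rho_j')$ to $v_j'$ is an $\eta$-path. Passing through $v_i,v_i',v(1),v_j',v_j$ gives a path with error at most $n\eta+\eta+\eta+2n\eta$. Replacing $Y$ by $X$ adds at most $2\eta$, so this is an $\eps$-path for $X$.
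\end{proof}

\section{Stable bottlenecks and persistent voids}\label{sec:stable}

\subsection{Flattened grids}

The lower bounds use spare coordinates to raise the degree, and then compress those coordinates. Recall that $T_d\circ T_{d'}=T_{dd'}$ and $|T_d|\le1$ on $[-1,1]$. The $N$ roots of $T_N$ lie in $(-1,1)$, and the gaps between those in $[-\frac12,\frac12]$ are comparable to $1/N$.

\begin{lemma}\label{lem:flat}
Let $S\subseteq\mr^a$ be a real algebraic set and $p$ a nonconstant polynomial on $\mr^a$. Let $b=n-a\ge1$, $N=d^{b+1}$, and $L=\{u\in S\mid T_N(p(u))=0\}$. For $\lambda>0$, the set
\[ L^{(\lambda)}=\big\{\big(u,\lambda T_d(p(u)),\dots,\lambda T_{d^b}(p(u))\big)\ \big|\ u\in L\big\}\subseteq L\times[-\lambda,\lambda]^b \]
is defined by the equations of $S$ and $b+1$ equations of degree at most $d\deg p$.
\end{lemma}

\begin{proof}
The equations are $w_1=\lambda T_d(p(u))$, $w_{j+1}=\lambda T_d(w_j/\lambda)$ for $1\le j<b$, and $T_d(w_b/\lambda)=0$.
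\end{proof}

\begin{lemma}\label{lem:smooth}
Let $Z=\{f=0\}\subseteq\mr^n$ be nonempty and compact with $\deg f\le d$, and let $\delta>0$. There is a nonempty open set of polynomials of degree $2d+2$ whose real zero sets are compact and within Hausdorff distance $\delta$ of $Z$.
\end{lemma}

\begin{proof}
Choose a finite $\delta/2$-dense subset of $Z$. Since $Z$ has empty interior, each of its points has a companion outside $Z$ at distance less than $\delta/2$. Let $\|x\|<R_0$ on $Z$. For large $A$, the polynomial $Af^2+\|x\|^{2d+2}-R_0^{2d+2}$ is negative on $Z$, and positive at the companions and on $\{d_Z\ge\delta\}$. Its leading form is positive definite, so these conditions survive small changes of the coefficients. The intermediate value theorem finishes the proof.
\end{proof}

\begin{example}\label{ex:grid}
Let $k=\min\{m,\lfloor(n-1)/2\rfloor\}$, $a=k+1$, $b=n-a\ge1$ and $N=d^{n-k}$. Then $N^a=d^{e(n,m)}$. For $1\le i\le a$, put $p_i(u)=\|u\|^2+2u_i$ on $\mr^a$. The set $L_i=\{T_N(p_i)=0\}$ consists of $N$ concentric spheres of dimension $k$. Let $L=\bigcup_iL_i$.

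The map $(p_1,\dots,p_a)$ is a diffeomorphism near the origin, where it takes $L$ to a rectangular grid. Hence $\mr^a\setminus L$ has at least $cN^a$ components which lie in the unit ball, contain a ball of radius $h=c/N$, and have diameter at most $C/N$. We call these components \emph{meshes}.
\end{example}

\subsection{Stable bottlenecks}

\begin{theorem}\label{thm:stable}
Fix $0<\mu<1$ and $0\le m\le n$. Every compact semialgebraic set $X\subseteq\mr^n$ of degree at most $d$ and dimension at most $m$ satisfies
\[ B_\mu(X,r)\le Cd^{e(n,m)}\ \text{ for all }r>0,\qquad B_\mu(X)\le Cd^{e(n+1)}. \]
Conversely, $B_\mu(X,r)\ge cd^{e(n,m)}$ for some $r$ and some such $X$ which is the real part of a smooth equidimensional variety.
\end{theorem}

A point whose picture is close to that of a bottleneck need not be $\mu$-critical. It is close to a $\mu$-critical point by the stability theorem of \cite{CCL}, but we must choose that point continuously. Moreau's proximal map does this.

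\begin{lemma}\label{lem:prox}
Let $K=3$ and $\eps=(\mu/20)^2$. There is a continuous map $\Pi:\mr^n\to\mr^n$ which fixes every geometric bottleneck and has the following property. Let $z_*$ be a geometric bottleneck with $\rho_*\le d_X(z_*)\le2\rho_*$. If the picture of $(y,\rho)$ is within $\eps$ of the picture of $(z_*,\rho_*)$, then
\[ \rho/2\le d_X(\Pi(y))\le4\rho\qquad\text{and}\qquad g_X(\Pi(y))\le\mu. \]
\end{lemma}

\begin{proof}
The function $\psi(z)=\|z\|^2-d_X(z)^2=\max_{x\in X}(2\langle x,z\rangle-\|x\|^2)$ is convex, with subdifferential $2\conv\pi_X(z)$. Therefore
\[ z\mapsto d_X(z)^2-2\|z-y\|^2=2\|y\|^2-\psi(z)-\|z-2y\|^2 \]
has a unique maximizer $\Pi(y)$, which depends continuously on $y$ \cite{Moreau}. We have $z=\Pi(y)$ if and only if $2y-z\in\conv\pi_X(z)$. So $\Pi$ fixes the geometric bottlenecks, and $z=\Pi(y)$ satisfies
\begin{equation}\label{eq:prox}
\dist(z,\conv\pi_X(z))\le2\|z-y\|\le d_X(z)\le d_X(y)+\|z-y\|.
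\end{equation}

Let $\varphi$ and $\varphi_*$ be the two pictures, and write $z=y+\rho u$. By \eqref{eq:prox}, $\|u\|\le\varphi(0)\le3$. Since $\varphi_*\le5$, we have $|\varphi^2-\varphi_*^2|\le11\eps$. Some $x\in\pi_X(z_*)$ has $\langle x-z_*,u\rangle\ge0$, which gives $\varphi_*(u)^2\le\varphi_*(0)^2+\|u\|^2$. The maximality of $z$ now yields
\[ \varphi(0)^2\le\varphi(u)^2-2\|u\|^2\le\varphi(0)^2+22\eps-\|u\|^2. \]
Hence $\|u\|\le5\sqrt\eps=\mu/4$. It follows that $d_X(z)/\rho$ is within $\frac12$ of $\varphi_*(0)\in[1,2]$, and then \eqref{eq:prox} gives $g_X(z)\le4\|u\|\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
In each stable bottleneck at scale $r$, choose a geometric bottleneck $z_i$ with $r\le d_X(z_i)\le2r$. Take $K$ and $\eps$ from Lemma~\ref{lem:prox}. If $(y(t),r)$ were a level $\eps$-path from $(z_i,r)$ to $(z_j,r)$, then $\Pi(y(t))$ would join $z_i$ to $z_j$ inside the set in Definition~\ref{def:stable}. So Theorem~\ref{thm:views}(a) bounds $B_\mu(X,r)$. The same argument with the views $(z_i,d_X(z_i))$ and Theorem~\ref{thm:views}(b) bounds $B_\mu(X)$.

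For the lower bound, it suffices to construct a set of degree $O(d)$. Use Example~\ref{ex:grid}, with coordinates $(u,w)\in\mr^a\times\mr^b$. Translate $L_i^{(\lambda)}$ by $3i\lambda$ along the $w_1$-axis. Let $X$ be the union of these $a$ sets and their images under $w\mapsto-w$. By Lemma~\ref{lem:flat}, $X$ has degree $O(d)$. Its Zariski closure is a union of smooth quadrics of dimension $k$, and these are disjoint because any two have different constant values of $w_1$ or of some $p_i$. The set $X$ projects onto $L$, and $\|w\|=O(\lambda)$ on $X$.

Fix $d$ and let $\lambda$ be small. The function $u\mapsto d_X(u,0)$ is $O(\lambda)$ on the boundary of a mesh and at least $h$ somewhere inside. By Lemma~\ref{lem:sym}, each mesh contains a geometric bottleneck with value in $[h,Ch]$. A fixed fraction of these values lie in one interval $[r,2r]$ with $h\le r\le Ch$.

Finally, let $z=(u,w)$ with $u\in L$ and $r/2\le d_X(z)\le4r$. Then $d_X(z)\le\|w\|+O(\lambda)$. Every $(u',w')\in\pi_X(z)$ has $\|w-w'\|\ge\|w\|-O(\lambda)$, and so $\|u-u'\|^2=O(\lambda r)$. Thus $\pi_X(z)$ has diameter $O(\sqrt{\lambda r})$, and $g_X(z)>\mu$ for small $\lambda$. So no stable bottleneck at scale $r$ meets $L\times\mr^b$, and different meshes give different stable bottlenecks.
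\end{proof}

\subsection{Persistent voids}

\begin{theorem}\label{thm:voids}
Fix $K>1$. For every compact semialgebraic set $X\subseteq\mr^n$ of degree at most $d$ and every $r>0$, the map $H_{n-1}(X^r)\to H_{n-1}(X^{Kr})$ has rank at most $Cd^{e(n)}$. The rank is at least $cd^{e(n)}$ for some $r$ and some smooth compact hypersurface of degree at most $d$.
\end{theorem}

\begin{proof}
By Alexander duality, the rank is the number of bounded components of $\{d_X>r\}$ that meet $\{d_X>Kr\}$. Each of them contains a point $z_i$ with $d_X(z_i)=Kr$. If $\eps<K-1$, a level $\eps$-path starting at $(z_i,r)$ stays in $\{d_X>r\}$. So Theorem~\ref{thm:views}(a) gives the upper bound.

For the lower bound, take Example~\ref{ex:grid} with $m=n$. Let $\Lambda$ be an $h/(16K)$-dense subset of $\{w\in\mr^b\mid\|w\|\le h\}$ with $O(1)$ points. Let $E$ be the ellipsoid $\|u\|^2/4+\|w\|^2/h^2=1$. By Lemmas~\ref{lem:flat} and~\ref{lem:smooth}, there is a smooth compact hypersurface $X$ of degree $O(d)$ within Hausdorff distance $h/(16K)$ of $(L\times\Lambda)\cup E$.

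Put $r=h/(4K)$. For each mesh $U$, consider the part of $U\times\mr^b$ inside $E$. These regions are disjoint and their boundaries lie in $X^r$. If $u_0$ is the center of a ball of radius $h$ in $U$, then $(u_0,0)$ has distance at least $h$ from $L\times\Lambda$ and at least $h/2$ from $E$. Hence $d_X(u_0,0)>h/4=Kr$, and each mesh contributes a component.
\end{proof}

\section{Unstable bottlenecks and singular varieties}\label{sec:extreme}

\subsection{All geometric bottlenecks}

The next result should be compared with the generic upper bound $O(d^{n(n+1)})$ of \cite{GLRS}. In the construction, the same coordinates serve as spare coordinates for many grids at once.

\begin{theorem}\label{thm:raw}
Let $n\ge6$. There is a nonempty open set of polynomials of some degree $O(d)$ whose real zero sets $X$ are compact and have at least $cd^{n^2-2n^{3/2}}$ geometric bottlenecks which are local maxima of $d_X$.
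\end{theorem}

\begin{proof}
Split the coordinates into $s=\lceil\sqrt n\rceil$ blocks whose sizes $a_j+1$ differ by at most one. Then $1\le a_j\le\sqrt n$. Let $S_j$ be the unit sphere of the $j$th block, and put $N_j=d^{n-a_j}$. Let $L_j\subseteq S_j$ be the set where one of the first $a_j$ coordinates of the block is a root of $T_{N_j}$. These coordinates form a chart near a pole of $S_j$, so $S_j\setminus L_j$ has at least $cN_j^{a_j}$ components of diameter less than $1$. Put
\[ Z=L_1\cup\dots\cup L_s\cup\{\|x\|=3\}. \]
Apply Lemma~\ref{lem:flat} to each of the $a_j$ families of spheres in $L_j$, with the other blocks as spare coordinates. This shows that $Z$ is a Hausdorff limit of compact real algebraic sets of degree $O(d)$.

Choose one of the small components $U_j$ in each block. Let $\sigma_j(v_j)=\max_{x\in L_j}\langle x,v_j\rangle$. This function equals $1$ on the boundary of $U_j$ and takes values in $(0,1)$ on $U_j$. Let $\gamma_j$ be its minimum on $\overline{U_j}$. For a unit vector $v=(v_1,\dots,v_s)$, put $\sigma(v)=\max_j\sigma_j(v_j)$, and let
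\[ U=\{v\mid\|v\|=1,\ v_j\ne0\text{ and }v_j/\|v_j\|\in U_j\text{ for all }j\}. \]
On $\overline U$ we have
\[ \sigma(v)\ge\max_j\gamma_j\|v_j\|\ge\gamma:=\Big(\sum_j\gamma_j^{-2}\Big)^{-1/2}. \]
Moreover, $\sigma(v)=\gamma$ exactly when $\|v_j\|=\gamma/\gamma_j$ and $\sigma_j(v_j/\|v_j\|)=\gamma_j$ for all $j$. So the minimum of $\sigma$ on $\overline U$ is attained only in $U$.

For $v\in\overline U$ and $1\le t\le3$,
\[ d_Z(tv)=\min\Big\{3-t,\ \sqrt{1+t^2-2t\sigma(v)}\Big\}. \]
The first term decreases strictly in $t$ and the second increases strictly. They agree at $t=4/(3-\sigma(v))\in(1,2]$, and their common value decreases strictly with $\sigma(v)$. Hence the maximum of $d_Z$ on the closure of the open set $\{tv\mid v\in U,\ 1<t<3\}$ is not attained on its boundary. This remains true for every $X$ sufficiently close to $Z$ in Hausdorff distance, so $d_X$ has a positive local maximum in that open set.

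Different choices of $U_1,\dots,U_s$ give disjoint open sets. The number of choices is at least $cd^{\sum_ja_j(n-a_j)}$, and
\[ \sum_ja_j(n-a_j)\ge(n-\sqrt n-1)(n-\sqrt n)\ge n^2-2n^{3/2}. \]
Lemmas~\ref{lem:sym} and~\ref{lem:smooth} complete the proof.
\end{proof}

\subsection{Weak feature size}

Consider a smooth complete intersection in a ball of fixed radius, defined by integer polynomials of degree and bit size $O(d)$. Its reach, and hence its weak feature size, is at least $2^{-d^{O(n)}}$ \cite[Thm.~2.1]{LT}, where the constant in the exponent is absolute. No bound of this form holds for singular varieties. The reason is that the compression factor $\lambda$ of Lemma~\ref{lem:flat} can be replaced by a power of a coordinate, which costs no bits.

\begin{theorem}\label{thm:wfs}
Let $n\ge3$. For large odd $d$, there is an integer polynomial of degree $O(d)$, with coefficients of $O(d)$ bits, whose real zero set $X\subseteq\mr^n$ is compact and satisfies
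\[ \wfs(X)\le C\,2^{-d^{\lfloor n^2/4\rfloor}}. \]
\end{theorem}

\begin{proof}
Let $a=\lfloor n/2\rfloor$, $b=n-a-1$, $N=d^{b+1}$ and $\omega=2^{-N^a}$. Note that $N^a=d^{\lfloor n^2/4\rfloor}$. Use coordinates $(u,s,w)\in\mr^a\times\mr\times\mr^b$, and put $u_0=\frac12$. Let $V_0=\{w=0,\ u_a=s^2\}$. For $1\le i\le a$, define $V_i$ by
\[ w_1=s^4u_{i-1}^d,\qquad s^{4(d-1)}w_{j+1}=w_j^d\quad(1\le j<b),\qquad s^{4d}u_i=w_b^d. \]
For $s\ne0$, these equations say that $w_j=s^4u_{i-1}^{d^j}$ and $u_i=u_{i-1}^N$. For $s=0$, they say that $w=0$. Let $Y$ be the union of $V_0,\dots,V_a$ and their images under $w\mapsto-w$. The projection $L$ of $Y$ to the subspace $w=0$ is the union of the zero sets of
\begin{equation}\label{eq:walls}
s,\qquad u_a-s^2,\qquad u_{i-1}^N-u_i\quad(1\le i\le a).
\end{equation}

Let $U$ be the open subset of that subspace where all functions \eqref{eq:walls} are positive. As $N$ is odd, points of $U$ satisfy $0<u_i<2^{-N^i}$ and $s^2<\omega$. So $\overline U$ lies in the ball $\|x\|\le\frac12$ for large $d$. Comparing with $V_0$ gives $d_Y\le\omega$ on $\overline U$. Each point of the relative boundary $\partial U$ lifts to a point of $Y$ with $|w_j|\le s^4\le\omega^2$. Hence $d_Y\le\sqrt b\,\omega^2$ on $\partial U$.

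Next put $\kappa=1/(2N^a)$, and consider the point $q$ with $u_i=(1-\kappa)u_{i-1}^N$, $s=\sqrt\omega/2$ and $w=0$. There $u_i\ge u_a\ge(1-\kappa)^{N^a}\omega\ge\omega/2$, so every function \eqref{eq:walls} is at least $\kappa\omega/2$ at $q$. These functions are $2N$-Lipschitz on the unit ball. Therefore $q\in U$ and
\[ d_Y(q)\ge\dist(q,L)\ge\frac{\omega}{8N^{a+1}}. \]
For large $d$, this exceeds any fixed multiple of $\omega^2$.

It remains to make $Y$ compact. The point $o$ with $u=(1,\dots,1)$, $s=2$ and $w=0$ is not in $Y$. Let $\iota(x)=o+(x-o)/\|x-o\|^2$ and $X=\iota(Y)\cup\{o\}$. Taking a product of sums of squares, we can write $Y=\{G=0\}$ for an integer polynomial $G$ of degree $\Delta=O(d)$ with coefficients of $O(d)$ bits. Then $X$ is the zero set of $\|x-o\|^{2\Delta+2}G(\iota(x))$, which is a polynomial of the required size. The set $X$ is bounded because $\dist(o,Y)>0$, and it is invariant under $w\mapsto-w$.

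Since $0\in Y$, $\|o\|\ge2$ and
\[ \|\iota(x)-\iota(y)\|=\frac{\|x-y\|}{\|x-o\|\,\|y-o\|}, \]
we have $c\,d_Y(x)\le d_X(\iota(x))\le C\,d_Y(x)$ for $\|x\|\le\frac12$. So the maximum of $d_X$ on $\iota(\overline U)$ is positive, is at most $C\omega$, and is attained in $\iota(U)$, which is open in the subspace $w=0$. By Lemma~\ref{lem:sym}, it is attained at a geometric bottleneck.
\end{proof}

\section{Conclusion}

We have found the exact order of growth of stable bottlenecks and persistent voids at a given scale, with no assumption on singularities. The following questions are not settled here.

\medskip\noindent\textbf{Intermediate homology.} Theorem~\ref{thm:views} controls connectedness, and so by duality it controls $H_{n-1}$. Is the rank of $H_q(X^r)\to H_q(X^{Kr})$ also $O(d^{e(n)})$ for $0<q<n-1$?

\medskip\noindent\textbf{All scales.} Allowing the scale to vary raised our exponent from $e(n)$ to $e(n+1)$. We do not know whether any increase is necessary.

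\medskip\noindent\textbf{The unstable exponent.} For generic hypersurfaces and $n\ge6$, the exponent of the largest number of geometric bottlenecks lies between $n^2-2n^{3/2}$ and $n^2+n$. Its exact value remains open.

\end{document}
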